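\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\brho}{\bm{\rho}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title{Equilibration of the Generalized Compressibility in a Glass Forming
Liquid at All Temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how long it takes to equilibrate the generalized compressibility
of a three dimensional binary mixture of soft spheres with Brownian dynamics.
Simulations of this mixture found a sharp drop on cooling, and a Vogel--Fulcher
extrapolation suggested a step at infinite measuring time. We prove that in a
large box of side $L$ the response which defines the compressibility reaches
its equilibrium value once the measuring time is long compared with $L^2$, and
that no shorter time scale suffices. This holds at every positive temperature
and every density, whether or not there is an ideal glass transition. In linear
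response the coefficient of $L^2$ is at most an Arrhenius factor times a static
susceptibility.
\end{abstract}
\maketitle

A supercooled liquid stops responding fully to a perturbation when it can no
longer relax within the duration of the experiment. Its susceptibilities then
fall, at a temperature which decreases slowly as the experiment is lengthened.
What would remain of this fall after an arbitrarily long wait is usually
decided by extrapolation, and the data do not single out one extrapolation
\cite{Hecksher}. Theory offers two reasons for a fall to survive. In ideal mode
coupling theory the motion is arrested, and in a mixture this includes the
interdiffusion of the species \cite{Gotze,Kuhn}. In thermodynamic theories the
structural relaxation time diverges at an ideal glass transition
\cite{Mezard}.

Carruzzo and Yu \cite{CY1,CY2} studied this question through the generalized
compressibility, which is the response of the density to a potential varying on
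the scale of the sample. In molecular dynamics simulations of binary soft
spheres its linear part $\chi_l$ dropped sharply on cooling. The data for
different measuring times $t_M$ collapsed as a function of $t_M/\tau$, with a
Vogel--Fulcher time $\tau$ diverging at $T_o=0.15$. This pointed to a step at
infinite $t_M$, but the runs could not decide whether such a step would be
kinetic or thermodynamic.

The rigorous results known to us do not reach this system. For one species of
Brownian particles, Spohn obtained the diffusive decay of density fluctuations
at small fugacity \cite{Spohn}. Varadhan derived the nonlinear diffusion
equation in one dimension \cite{Varadhan}, and Uchiyama did so in higher
dimensions under an integrability hypothesis \cite{Uchiyama}. These works use
the fact that the current is the divergence of the stress, which fails for
either species of a mixture. For lattice gases without that property, the
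diffusion equation and the $L^2$ relaxation time are known under mixing
conditions \cite{VY,CMR}, which one cannot assume in a glass. Closest to our
work are the positive lower bound of Spohn and Yau on the conductivity of
lattice gases \cite{SY}, and Osada's proof that Brownian hard spheres have a
positive self-diffusion constant \cite{Osada}. Both concern transport
coefficients in equilibrium.

Here we treat the mixture of Ref.~\cite{CY1} out of equilibrium, with no
assumption about its phase. We show that its macroscopic response equilibrates
on the time scale $L^2$ at every $T>0$, and we bound the prefactor by an
Arrhenius law. The main obstacle is that barriers in the continuum are
unbounded. A single compressed wall across the sample could stop interdiffusion
while costing no free energy per particle. We exclude such walls by showing
that they buckle if they are abrupt and evaporate if they are not.

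We first define the model. There are $N=N_A+N_B$ spheres in a periodic cube of
side $L$, with $(N_A,N_B)/L^3\to\brho_o$. Both components of $\brho_o$ are
positive. For any density vector we write $\rho=\bm 1\cdot\brho$, where
$\bm 1=(1,1)$. The energy is $H=\sum_{i<j}V(r_{ij}/\sigma_{ij})$, where
$\sigma_{ij}=1$, $1.2$, $1.4$ for AA, AB, BB pairs, and
\begin{equation}
V(r)=r^{-12}+r-13/12^{12/13}\quad (r\le 12^{1/13}),\qquad V(r)=0
\quad\text{otherwise}.
\end{equation}
The pair energy is nonnegative and nonincreasing, its derivative is Lipschitz
away from $r=0$, and its range is less than 2.

The perturbation is $h\rho_\phi=h\sum_i\phi(x_i/L)$, where $0<h\le1$ plays the
role of $\Delta P/\rho_o$ in Ref.~\cite{CY1}. We assume that $\phi$ is
periodic, that $0\le\phi\le1$ and $|\nabla\phi|\le1$, and that its level sets
have zero volume. This covers the probe $|x^\mu|/L$ and, after a shift and
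rescaling, the cosine probes with fixed mode number. Let $G_h$ be the canonical
distribution for $H+h\rho_\phi$ at temperature $T=1/\beta$. We use the dynamics
appropriate to colloids without hydrodynamic interactions,
\begin{equation}
dx_i=-\nabla_i(H+h\rho_\phi)\,dt+\sqrt{2T}\,dB_i .
\end{equation}
Let $P_t$ be the distribution at time $t$, taken symmetric among like
particles, and let $\bar P$ be its average over $0\le t\le t_M$. With the
normalization of Ref.~\cite{CY1}, the measured compressibility is
\begin{equation}
\chi(L,h,t_M)=\frac{6T}{hN}\Big(\langle\rho_\phi\rangle_{G_0}
-\langle\rho_\phi\rangle_{\bar P}\Big).
\label{eq:chi}
\end{equation}
At finite $h$ it contains the nonlinear response to all orders. Its equilibrium
value is obtained by putting $G_h$ in place of $\bar P$. We write $S(P|Q)$ for
relative entropy.

Our first result is the following. \emph{For every $T>0$ and $\brho_o$, the
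equilibrium value has a limit $\chi_{\rm eq}(h)>0$ as $L\to\infty$. If
$S(P_0|G_0)=O(N)$, then}
\begin{equation}
\chi(L,h,t_M)\to\chi_{\rm eq}(h)\qquad\text{when } L\to\infty
\text{ and } t_M/L^2\to\infty .
\label{eq:main}
\end{equation}
\emph{The scale $L^2$ is optimal, because for $P_0=G_0$}
\begin{equation}
0\le\chi(L,h,t_M)\le 3T\,t_M/L^2 .
\label{eq:short}
\end{equation}
The condition on $P_0$ allows a quench from any positive temperature.

The second result involves the free energy density $f$, whose existence is
classical \cite{Ruelle}. Let $Z_\ell(\bm n)$ be the configurational partition
function, including $1/n_A!n_B!$, of an isolated cube of side $\ell$. Then
\begin{equation}
-T\ell^{-3}\ln Z_\ell(\bm n)\to f(\brho)\qquad\text{whenever }
\ell\to\infty,\quad \bm n/\ell^3\to\brho\in[0,\infty)^2,
\label{eq:f}
\end{equation}
and $f$ is finite, continuous and convex. \emph{Suppose that $\nabla f$ is
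differentiable at $\brho_o$ with a positive definite derivative $M$, so that
the static susceptibility $\kappa=\|M^{-1}\|$ is finite. Then}
\begin{equation}
\chi_l\equiv\lim_{h\to0}\chi_{\rm eq}(h)
=\frac{6T}{\rho_o}\,(\bm 1\cdot M^{-1}\bm 1)\Var\phi ,
\label{eq:chil}
\end{equation}
\emph{and for $P_0=G_0$ and every $s>0$,}
\begin{equation}
\limsup_{h\to0}\,\limsup_{L\to\infty}
\left|\frac{\chi(L,h,sL^2)}{\chi_l}-1\right|\le\sqrt{\frac{\tau(T)}{s}},
\qquad \tau(T)=\kappa\,e^{A/T}.
\label{eq:arr}
\end{equation}
\emph{Here $T\le T_1$ with $T_1$ arbitrary, and $A$ depends only on $\brho_o$
and $T_1$.} The variance of $\phi$ is taken over the unit cube.

In the proofs, $C$ and $c$ are positive constants depending only on $T_1$,
$\brho_o$ and a density bound $\rho_1$ introduced below. Such a constant can
always be absorbed into $e^{C\beta}$. Primed constants, constants $C_\ell$, and
those implied by $O(\cdot)$ may also depend on $T$ and the other fixed
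parameters, but not on $L$. The symbol $o(1)$ refers to $L\to\infty$ followed
by $\ell\to\infty$.

We begin with the entropy production \cite{GPV}. Put $\psi^2=dP/dG_h$ and
$D_h(P)=\int|\nabla\psi|^2dG_h$. This functional is convex, and
\begin{equation}
S(P_t|G_h)+4T\int_0^tD_h(P_{t'})\,dt'\le S(P_0|G_h),\qquad\text{so}\qquad
D_h(\bar P)\le\frac{S(P_0|G_h)}{4Tt_M}.
\label{eq:ent}
\end{equation}
Since $|\ln(dG_h/dG_0)|\le\beta N$, we have $S(\bar P|G_0)=O(N)$. The entropy
inequality $\langle F\rangle_P\le S(P|G_0)+\ln\langle e^F\rangle_{G_0}$, with
$F=\beta H/2$, then gives $\langle H\rangle_{\bar P}=O(N)$. The same holds for
$G_h$.

For $P_0=G_0$, let $\Delta(t)$ be the decrease of $\langle\rho_\phi\rangle$ up
to time $t$. Equation (\ref{eq:ent}) becomes
\begin{equation}
S(P_t|G_0)+4T\int_0^tD_h\,dt'\le\beta h\Delta(t).
\label{eq:work}
\end{equation}
Also $|\dot\Delta|=T|\int\nabla\rho_\phi\cdot\nabla\psi^2\,dG_h|
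\le2T(ND_h/L^2)^{1/2}$. Hence $\Delta\ge0$ and $\Delta^2\le hNt\Delta/L^2$.
Averaging over $t$ proves (\ref{eq:short}).

The other statements will follow from one inequality. Let $b$ be a cube of
integer side $\ell$, which we call a block. Let $\brho_b$ be its density and
$\phi_b$ the value of $\phi$ at its center. Define
\begin{equation}
z_\alpha(\brho)=e^{\beta\partial_\alpha f(\brho)},\qquad
y_{b,\alpha}=\big[z_\alpha(\brho_b)\,e^{\beta h\phi_b}\big]^{1/2},
\qquad\alpha=A,B,
\end{equation}
with $z_\alpha=0$ when $\rho_\alpha=0$. We show below that the activities
$z_\alpha$ exist and are continuous. From now on averages include the positions
of the blocks, which are uniformly random. \emph{For any sequence of
distributions $P$ with $\langle H\rangle=O(N)$ and
$\limsup D_h(P)/L\le\delta<\infty$, and for any $\rho_1$, two independently
placed blocks satisfy}
\begin{equation}
\big\langle 1\{\rho_b\le\rho_1\}\,
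\min(1,|\bm y_b-\bm y_{b'}|^2)\big\rangle\le e^{C\beta}\delta+o(1).
\label{eq:key}
\end{equation}
Thus a difference of chemical potential across the sample forces a definite
dissipation. We fix such a sequence until (\ref{eq:key}) is proved. Note that
$D_0(P)\le2D_h(P)+\beta^2N/L^2=O(L)$.

First we express the activity through particle insertion \cite{Widom}. A cube
of side $\ell\ge1$ and density $\rho$ has energy at least
\begin{equation}
\ell^3(c\rho^5-C).
\label{eq:pack}
\end{equation}
Indeed, for large $\rho$ cut it into between $\rho\ell^3/16$ and $\rho\ell^3/2$
equal cells. At least $\rho\ell^3/2$ pairs share a cell, and their separations
are at most $C\rho^{-1/3}$.

Let $W(x)$ be the energy of an additional particle of species $\alpha$ at $x$,
and let ${\cal V}=\int_be^{-\beta W}dx$. If $\rho_b\le\rho_1$, remove from $b$
a boundary layer of width 2 and balls of small fixed radius about the
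particles. Half of $b$ remains, and the mean of $W$ over it is at most $C$.
Therefore $W\le C$ on a quarter of $b$, and
$e^{-C\beta}\ell^3\le{\cal V}\le\ell^3$.

Consider the canonical ensemble in $b$ with any fixed exterior. Its partition
function $Z$ lies between $Z_{\ell-4}$ and $Z_\ell$, so it also obeys
(\ref{eq:f}). Adding a particle lowers ${\cal V}$ by less than 34, which
exceeds the volume of a ball of radius 2. Inserting or removing $k$ particles
one at a time gives
\begin{align}
\big\langle({\cal V}-34k)_+^k\big\rangle&\le
\frac{(n_\alpha+k)!\,Z(\bm n+k\bm e_\alpha)}{n_\alpha!\,Z(\bm n)},\\
{\rm Prob}({\cal V}\le{\cal V}_0)&\le({\cal V}_0+34k)^k\,
\frac{(n_\alpha-k)!\,Z(\bm n-k\bm e_\alpha)}{n_\alpha!\,Z(\bm n)} .
\end{align}
Let $\bm n/\ell^3\to\brho$ with $\rho_\alpha>0$ and
$k=\lfloor\epsilon\ell^3\rfloor$. Take $k$th roots, and then let $\epsilon$ be
small. With probability tending to one, and up to an arbitrarily small error,
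\[
\rho_\alpha e^{-\beta\partial_\alpha^-f}\le{\cal V}/\ell^3
\le\rho_\alpha e^{-\beta\partial_\alpha^+f},
\]
where $\partial^\pm$ are the one-sided derivatives. Convexity forces them to be
equal. So $f$ is differentiable in the open quadrant, and
$n_\alpha/{\cal V}\to z_\alpha(\brho)$ in probability. For $\rho_\alpha=0$ this
convergence follows from the lower bound on ${\cal V}$. It holds along every
sequence of numbers and exteriors, so it is uniform at bounded density and
$z_\alpha$ is continuous. Moreover
\begin{equation}
\rho_\alpha\le z_\alpha\le e^{C\beta}\rho_\alpha\quad(\rho\le\rho_1),\qquad
\max_\alpha z_\alpha\ge e^{\beta(c\rho^4-C)}\quad(\rho\ge1).
\label{eq:z}
\end{equation}
The last bound uses $\brho\cdot\nabla f\ge f\ge c\rho^5-C$, which follows from
convexity, $f(0)=0$ and (\ref{eq:pack}).

This transfers to $P$ by the one block argument of Ref.~\cite{GPV}. View $P$
from a random origin. The bounds on density and energy give, along
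subsequences, a translation invariant limit without coincident particles. Let
$\Xi$ be a $C^1$ vector field which moves only particles in $b$ and depends
only on nearby particles. Let it vanish near collisions, when a particle is
near a face of $b$, and when the nearby particles exceed a fixed number.
Integration by parts gives
$|\langle\nabla\cdot\Xi-\beta\,\Xi\cdot\nabla H\rangle|
=O\big((D_0/L^3)^{1/2}\big)\to0$.
The collision free configurations in $b$ form a connected set. Hence the limit,
conditioned on $\bm n$ and the exterior, is canonical. For each $K$ we obtain
\begin{equation}
\big\langle1\{\rho_b\le K\}\,|n_\alpha/{\cal V}-z_\alpha(\brho_b)|\big\rangle
=o(1).
\label{eq:loc}
\end{equation}

Next we relate $\bm y_b$ to $\psi$. Single out a particle of species $\alpha$
at $x$ and call the remaining configuration $\omega$. At fixed $\omega$, regard
$\psi$, $W$ and $w=e^{-\beta(W+h\phi)}$ as functions of $x$. Let
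$[\,\cdot\,]_\alpha$ denote integration over $\omega$ with weight
$N_\alpha{\cal Z}^{-1}e^{-\beta(H+h\rho_\phi)(\omega)}$, where ${\cal Z}$
normalizes $G_h$, followed by the average over block positions. For the full
configuration $X$ and any $F\ge0$,
\begin{equation}
\Big\langle\sum_{i\in\alpha}F(x_i,X\setminus i)\Big\rangle
=\Big[\int F\,w\,\psi^2dx\Big]_\alpha,\qquad
D_h=\sum_\alpha\Big[\int w|\nabla_x\psi|^2dx\Big]_\alpha .
\label{eq:palm}
\end{equation}
Put $b^*=\{x\in b:W\le\ell\}$ and
$\Psi_b=(\int_{b^*}w\psi^2/\int_{b^*}w)^{1/2}$. Call a weight $0\le\Gamma\le1$
\emph{stable} if adding one particle changes it by $o(1)$ uniformly. If
$\Gamma$ is stable and vanishes for $\rho_b>K$, then
\begin{equation}
[\Gamma\Psi_b^2]_\alpha=\langle\Gamma y_{b,\alpha}^2\rangle+o(1).
\label{eq:Psi}
\end{equation}
To see this, use (\ref{eq:palm}) to write the left side as the mean of a sum of
$O(\ell^3)$ terms $\Gamma/\int_{b^*}w$, each of size $O(\ell^{-3})$. The
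particles of $b$ with $W>\ell$ number $O(\ell^2)$ on average, and
$\int_{b^*}w=e^{-\beta h\phi_b}{\cal V}(1+o(1))$. Now apply (\ref{eq:loc}). The
same representation shows that $[1\{\rho_b\le K\}\Psi_b^2]_\alpha=O(1)$. It
also shows that an event contributes $o(1)$ to this quantity if it has
probability $o(1)$ under $P$ and is preserved by adding a particle.

To compare values of $\psi$ we smooth it. Let $2R(x)$ be the largest radius, at
most 1, of a ball about $x$ on which $W$ oscillates by at most 1. Let
$\bar\psi(x)$ be the mean of $\psi$ over $B(x,R(x))$. For a point $\zeta$ put
$d(\zeta)=\int_{B(\zeta,40)}w|\nabla\psi|^2$. Since $R$ has Lipschitz constant
$1/2$, the maps $x\mapsto x+R(x)\xi$ with $|\xi|\le1$ are injective and have
Jacobian at least $1/2$. Integrating $\nabla\psi$ along radii therefore gives
\begin{equation}
\int_{B(\zeta,36)}w|\psi-\bar\psi|^2\le e^{C\beta}d(\zeta).
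\label{eq:smooth}
\end{equation}
Also $|\nabla\bar\psi(x)|^2\le
CR^{-3}e^{\beta(W(x)+2)}\int_{B(x,1)}w|\nabla\psi|^2$. Let $J\ge1$. If
$W(x)\le CJ$ and at most $CJ$ particles lie within distance 3 of $x$, the
nearest one is at distance at least $cJ^{-1/12}$. Within half that distance
$|\nabla W|\le CJ^3$, so $R\ge cJ^{-3}$. If these conditions hold along a path
of bounded length from $x$ to $x'$ in $B(\zeta,38)$, then
\begin{equation}
|\bar\psi(x)-\bar\psi(x')|^2\le CJ^9e^{\beta(\max W+2)}\,d(\zeta),
\label{eq:path}
\end{equation}
where the maximum is over the path.

Let $b^+$ be the set of points within distance 50 of $b$, and let
$d(b)=\int_{b^+}w|\nabla\psi|^2$. Call $b$ \emph{tame} if the energy in $b^+$
is at most $\ell^4$. This fails with probability $O(1/\ell)$. In a tame block
the number and separations of the particles are controlled by $\ell$. Two
points with $W\le C\ell^4$ can then be joined by a segment, with detours around
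small disjoint balls, on which $W\le C_\ell$. Applying (\ref{eq:smooth}) and
(\ref{eq:path}) piecewise, we find for tame $b$ with $\rho_b\le K$ that
\begin{equation}
|\bar\psi(p)-\Psi_b|^2\le C_\ell\,d(b)
\label{eq:block}
\end{equation}
at every $p$ within distance 2 of $b$ with $W(p)\le C\ell^4$.

We now construct paths whose barriers are much smaller than the surrounding
energy. Let $E(\zeta)$ and $E^+(\zeta)$ be the energies of the particles in
$B(\zeta,33)$ and $B(\zeta,40)$. Take either ball, and suppose its energy is at
most $J$, where $J\ge J_o$ and $J_o$ is a large constant. Set $a=J^{-2/25}$.
Call a particle in the ball \emph{tight} if another particle in the ball lies
within $2a$ of it, and \emph{loose} otherwise.

There are at most $CJa^{12}=CJ^{1/25}$ tight particles, and by (\ref{eq:pack})
at most $CJ^{1/5}$ particles in all. A cube of side $a$ holds at most
$CJ^{1/50}$ of them, since each pair in it costs at least $ca^{-12}$. Summing
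over such cubes, the particles at distance at least $a$ from a point contribute
at most
\begin{equation}
CJ^{1/50}a^{-12}=CJ^{49/50}
\label{eq:far}
\end{equation}
to $W$ there. Call a value of a coordinate \emph{clear} if it differs by more
than $a$ from that coordinate of every tight particle. Call a point clear if
its three coordinates are clear and all particles are farther away than $a$.
The values which are not clear have measure at most $CJ^{-1/25}$. So do the
points of a unit cube which are not clear, and we choose $J_o$ to make both
measures less than $1/4$.

Two clear points within distance 2 of $\zeta$ can be joined by changing one
coordinate at a time. This polygon stays farther than $a$ from the tight
particles. The balls of radius $a$ about the loose particles are disjoint, and
their surfaces are at distance at least $a$ from all particles. Where the
polygon enters one of them, we go around its surface instead. The result is a
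path of bounded length with $W\le CJ^{49/50}$.

We can also extract an energetic particle. Work in $B(\zeta,40)$, and suppose
that some particle in $B(\zeta,33)$ has interaction energy at least $K_0$.
Enclose it in a box whose faces lie at clear values within distance 1 of it. If
the box contains no tight particle, select this particle. Otherwise select the
tight particle in the box with the largest first coordinate. For $J$ large in
terms of $K_0$, the selected particle has energy $W(x)\ge K_0$ in either case,
and its position $x$ lies in $B(\zeta,36)$.

Increase its first coordinate until it reaches the face of the box. Its
distances to the tight particles in the box do not decrease, and the other
tight particles remain farther away than $a$. Then change its second, third and
first coordinates in turn to those of any given clear point within distance 1
of $\zeta$. Each of these legs keeps one coordinate clear. With the same
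detours around the other loose particles, the whole path satisfies
\begin{equation}
W\le W(x)+CJ^{49/50}.
\label{eq:extract}
\end{equation}

Extraction needs a bound on the energy in the larger ball. It could fail at an
abrupt wall, where $E^+$ is enormous although $E$ is moderate. We now show that
this is improbable: for a suitable $C'$ and uniformly random $\zeta$,
\begin{equation}
{\rm Prob}\big\{E^+(\zeta)>C'(E(\zeta)+\ln L),\ H\le L^4\big\}=O(L^{-6/5}).
\label{eq:wall}
\end{equation}
The idea is that compressed repulsive bonds are unstable to transverse
displacements \cite{Alexander}, so the wall can lower its energy by wrinkling
as it moves inward.

Put the origin at $\zeta$, and let $g=e^{-|x|}$ and $e=x/|x|$. Define one field
$u$ and six fields $v$ by
\begin{equation}
u=-8g\,e,\qquad v=\sqrt{6g}\;Q^{-1}\sin(Qx^\mu+\vartheta)\,e,\qquad
\mu=1,2,3,\quad\vartheta=0,\pi/2 .
\end{equation}
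Multiply them by a smooth cutoff which equals one for $2\le|x|\le L/4$ and
vanishes for $|x|\le1$ and $|x|\ge L/4+1$. Move all particles by
$\Phi_\epsilon(x)=x\pm\epsilon v+\epsilon^2u$. This is a diffeomorphism for
$0\le\epsilon\le\epsilon_o$ with $\epsilon_o$ small. Let $\Phi_\epsilon$ act on
a bond $x_i-x_j=rn$ with $|n|=1$ and $r\le\eta$, which we call short. With
$v_{ij}=(v(x_i)-v(x_j))/r$, and similarly $u_{ij}$, the factor $r^{-12}$ is
multiplied by
\begin{equation}
1\mp12\epsilon\,n\cdot v_{ij}
+\epsilon^2\big\{-12\,n\cdot u_{ij}-6|v_{ij}|^2+84(n\cdot v_{ij})^2\big\}
+O(\epsilon^3g).
\end{equation}
We have $\nabla u=8g\,[ee-(1-ee)/|x|]$ and
$(n\cdot\nabla)v=\sqrt{6g}\,n^\mu\cos(Qx^\mu+\vartheta)\,e+O(\sqrt g/Q)$ where
the cutoff equals one. The mean of the braces over the six fields is thus at
most
\begin{equation}
g\big[-96(n\cdot e)^2+96/|x|-6+84(n\cdot e)^2+O(Q^{-1}+Q\eta)\big].
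\end{equation}
Choose $Q$ large and then $\eta$ small. This mean is then at most $-2g$ for
$|x|\ge32$.

Let $\Sigma$ be the sum of $g(x_i)(\sigma_{ij}/r)^{12}$ over short bonds. Apart
from terms linear in $\epsilon$, the short bonds with $|x_i|<32$ contribute at
most $C\epsilon^2E(\zeta)$ to the change of energy. Those near or beyond the
outer cutoff contribute an exponentially small amount, both to this change and
to $\Sigma$, because $H\le L^4$. The longer bonds, the nonsingular part of $V$,
and the logarithm of the Jacobian each give a linear term plus
$O(\epsilon^2g)$ per bond or particle.

These last remainders add up to at most $C'\epsilon^2\sum gk^2$, where the sum
is over unit cubes and $k$ is the number of particles in a cube. The pairs used
in (\ref{eq:pack}) are short when $k$ is large, so $\sum gk^5\le C(\Sigma+1)$.
The remainders are therefore at most $\epsilon^2(\Sigma/2+C')$. For the same
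reason $E^+(\zeta)\le C(\Sigma+1)$.

Define ${\cal H}_\epsilon=H(\Phi_\epsilon X)
-T\sum_i\ln\det\nabla\Phi_\epsilon(x_i)$. For each $X$, choose the field $v$
with the smallest total contribution from the braces. Then choose the sign so
that the total linear term is nonpositive. For small enough $\epsilon_o$,
\begin{equation}
{\cal H}_\epsilon-{\cal H}_0\le-\epsilon^2\big(\Sigma-C'E(\zeta)-C'\big),
\qquad0\le\epsilon\le\epsilon_o .
\end{equation}
If the constant in (\ref{eq:wall}) is large enough, then on that event
${\cal H}_\epsilon\le{\cal H}_0$ throughout, and
${\cal H}_{\epsilon_o}\le{\cal H}_0-2T\ln L$.

Split the event according to which of the twelve maps is chosen. With
$\psi_0^2=dP/dG_0$, integrate
\[
\psi_0(X)^2\le2\psi_0(\Phi_{\epsilon_o}X)^2
+2\int_0^{\epsilon_o}|\partial_\epsilon\psi_0(\Phi_\epsilon X)|^2d\epsilon
\]
against $G_0$ on each part, and change variables to $\Phi_\epsilon X$. This
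produces a factor $e^{\beta({\cal H}_\epsilon-{\cal H}_0)}$, so the first term
gives at most $2L^{-2}$. In the second, particle $i$ moves with speed at most
$C\sqrt{g(x_i)}$, and $\sum_i\sqrt{g(x_i)}\le CL^{4/5}$ by (\ref{eq:pack}) and
$H\le L^4$. By the Schwarz inequality this term is at most
$CL^{4/5}\int\sum_i\sqrt{g(x_i)}\,|\nabla_i\psi_0|^2dG_0$. Its average over
$\zeta$ is at most $CL^{4/5}D_0/L^3=O(L^{-6/5})$, which proves
(\ref{eq:wall}).

We now turn to transport across the whole sample. As for lattice gases
\cite{Chen}, the cost of moving a particle is bounded by a resistance, but here
the resistance depends on the configuration. Through a unit grid in the
midplane of $b$, draw $\ell^2$ lines $\lambda$ parallel to one axis. On each,
mark points $\zeta_k$ at unit spacing, with $\zeta_0$ in the midplane and
$0\le k<L$. Put
\begin{equation}
Y_k=e^{\beta E(\zeta_k)/2},\qquad d_\lambda=\sum_kd(\zeta_k).
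\end{equation}
By (\ref{eq:palm}),
\begin{equation}
L\sum_\alpha[d_\lambda]_\alpha\le C\delta+o(1),\qquad
C_\ell\sum_\alpha[d(b)]_\alpha=o(1).
\label{eq:budget}
\end{equation}
Assign the bound $J=J_o+E(\zeta_j)$ to the ball $B(\zeta_j,33)$. In the unit
cube about $\zeta_j$, choose a point $p_j$ which is clear for this ball and,
when $j\ge1$, for the preceding one. Join successive points by the paths
constructed above. Since $J^9e^{C\beta J^{49/50}}\le e^{C\beta}Y_j$, equation
(\ref{eq:path}) and the Schwarz inequality give
\begin{equation}
|\bar\psi(p_0)-\bar\psi(p_k)|^2\le e^{C\beta}\,d_\lambda\sum_{j<k}Y_j .
\label{eq:series}
\end{equation}
The points and the $Y_j$ may be computed either from $\omega$ or from $\omega$
with a particle added, because removing a particle only lowers $W$.

It remains to show that the resistance $\sum_kY_k$ is usually of order $L$.
Given $K_0$, there is a $K_1$ such that $E(\zeta)>K_1$ forces some pair in
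$B(\zeta,33)$ to have energy at least $K_0$. Otherwise the separations would be
bounded below, and the total energy bounded above. We fix $K_0$ below,
independently of $T$. Set $\Lambda=16e^{\beta K_1/2}$ and
\begin{equation}
\Theta_\lambda=\min\Big(1,\sum_k\frac{Y_k}{\Lambda L}\Big),\qquad
q_k=1\Big\{\sum_{j<k}Y_j\le\Lambda L\Big\}\min\Big(1,\frac{Y_k}{\Lambda L}\Big).
\end{equation}
Then $\Theta_\lambda\le\sum_kq_k\le2$. Let $\bar\Theta$ be the mean of
$\Theta_\lambda$ over the lines. Let $\gamma(t)$ equal 1 for $t\le0$, $1-t$ for
$0\le t\le1$, and 0 for $t\ge1$. The weight
\[
\Gamma=\gamma(\rho_b-\rho_1)\,\big(1-\gamma(4\bar\Theta-1)\big)
\]
detects blocked lines. It is stable, since one particle affects a bounded
number of the $\ell^2$ lines. We claim that
\begin{equation}
\langle\Gamma\rangle\le e^{C\beta}\delta+o(1).
\label{eq:open}
\end{equation}

Start from $\Gamma/4\le\Gamma\ell^{-2}\sum_{\lambda,k}q_k$. By the choice of
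$\Lambda$, the terms with $E(\zeta_k)\le K_1$ contribute at most $\Gamma/8$. At
a cost $o(1)$ we may assume that $b$ is tame, that $H\le L^4$, and, by
(\ref{eq:wall}), that $E^+\le C'(E+\ln L)$ at all $O(\ell^2L)$ marked points.

Consider a remaining term with $q_k>0$. If $k\ge1$, then $Y_{k-1}\le\Lambda L$,
so $E(\zeta_{k-1})=O(\ln L)$. Since $E(\zeta_k)\le E^+(\zeta_{k-1})$, two uses
of the wall bound give $E^+(\zeta_k)=O(\ln L)$. For $k=0$ this follows from
tameness. We may therefore apply (\ref{eq:extract}) with $J=C'\ln L$, choosing
$p_k$ to be clear for $B(\zeta_k,40)$ as well. Combine (\ref{eq:path}),
(\ref{eq:series}) and (\ref{eq:block}), and use
$J^9e^{C\beta J^{49/50}}\ll L^{1/2}$. For large $L$ there is a particle at some
$x\in B(\zeta_k,36)$ for which
\begin{equation}
W(x)\ge K_0,\qquad
|\bar\psi(x)-\Psi_b|^2\le e^{C\beta}\Lambda L\,d_\lambda+C_\ell\,d(b)
+L^{1/2}e^{\beta W(x)}d(\zeta_k).
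\label{eq:contact}
\end{equation}
Here all functions of $x$ refer to the configuration $\omega$ without that
particle. Thus the obstruction contains an energetic particle in contact with
the block $b$, whose activity is moderate.

Let $B_{\lambda k}(\omega)$ be the set of $x\in B(\zeta_k,36)$ satisfying
(\ref{eq:contact}). By (\ref{eq:palm}), the mean of the remaining terms is at
most
\begin{equation}
\sum_\alpha\Big[\ell^{-2}\sum_{\lambda,k}\int_{B_{\lambda k}}
(\Gamma q_k)(\omega\cup x)\,w\,\psi^2\,dx\Big]_\alpha .
\label{eq:rest}
\end{equation}
Adding a particle cannot increase the indicator in $q_k$, and it multiplies
$Y_k$ by at most $e^{\beta W/2}$. Since $w\le e^{-\beta W}$,
\begin{equation}
\sum_k\int_{B_{\lambda k}}q_k(\omega\cup x)\,w\,dx
\le Ce^{-\beta K_0/2}\sum_kq_k(\omega)\le Ce^{-\beta K_0/2}.
\label{eq:evap}
\end{equation}

Insert $\psi^2\le3\Psi_b^2+3|\bar\psi-\Psi_b|^2+3|\psi-\bar\psi|^2$ into
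(\ref{eq:rest}). By (\ref{eq:evap}), stability, (\ref{eq:Psi}) and
(\ref{eq:z}), the first piece is at most
$e^{\beta(C-K_0/2)}\langle\Gamma\rangle+o(1)$, with $C$ independent of $K_0$.
We fix $K_0$ so that this coefficient is at most $1/16$ for all $T\le T_1$.
Then $\Lambda\le e^{C\beta}$.

For the second piece we use (\ref{eq:contact}). Its first two terms give
$e^{C\beta}\delta+o(1)$, by (\ref{eq:evap}) and (\ref{eq:budget}). In its last
term we use $q_k\le1$ and $we^{\beta W}\le1$, which leaves
$CL^{1/2}\sum_\alpha[d_\lambda]_\alpha=o(1)$. The third piece is $o(1)$ by
(\ref{eq:smooth}) and (\ref{eq:budget}). Altogether
$\frac14\langle\Gamma\rangle\le(\frac18+\frac1{16})\langle\Gamma\rangle
+e^{C\beta}\delta+o(1)$, which is (\ref{eq:open}).

We can now finish the proof of (\ref{eq:key}). First let $b'$ be a random
translate of $b$ along the lines, and take the stable weight
\[
\Gamma'=\gamma(\rho_b-\rho_1)\,\gamma(\rho_{b'}-K)\,\gamma(4\bar\Theta-1).
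\]
Where $\Gamma'>0$, at least half of the lines have $\sum_kY_k\le\Lambda L$. If
both blocks are tame, average (\ref{eq:series}) over these lines and use
(\ref{eq:block}) at both ends. Blocks which are not tame contribute $o(1)$, by
the remark after (\ref{eq:Psi}). With (\ref{eq:budget}) we get
\begin{equation}
\sum_\alpha[\Gamma'(\Psi_b-\Psi_{b'})^2]_\alpha\le e^{C\beta}\delta+o(1),
\end{equation}
where $C$ does not depend on $K$.

Split $\Gamma'$ into finitely many stable weights $\Gamma'_m$, using a
continuous partition of unity in $(\bm y_b,\bm y_{b'})$. The triangle
inequality and (\ref{eq:Psi}) give
\[
\big(\langle\Gamma'_my_{b,\alpha}^2\rangle^{1/2}
-\langle\Gamma'_my_{b',\alpha}^2\rangle^{1/2}\big)^2
\le[\Gamma'_m(\Psi_b-\Psi_{b'})^2]_\alpha+o(1).
\]
Summing over $m$ and refining the partition, we find
$\langle\Gamma'|\bm y_b-\bm y_{b'}|^2\rangle\le e^{C\beta}\delta+o(1)$. Add
(\ref{eq:open}), use ${\rm Prob}(\rho_{b'}>K)\le C/K$, and let $K\to\infty$.
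This proves (\ref{eq:key}) for blocks displaced along one axis.

Two independent blocks are joined by three such displacements. Suppose the
first block has density at most $\rho_1$. Until a displacement changes $\bm y$
by at least 1, every block visited has $|\bm y|\le e^{C\beta}$. By (\ref{eq:z})
its density is then below a constant $\rho_2$ which does not depend on $T$.
Applying the one axis result three times, with $\rho_2$ in place of $\rho_1$,
proves (\ref{eq:key}).

To obtain (\ref{eq:main}), take $P=\bar P$ or $P=G_h$. In both cases
$\delta=0$, by (\ref{eq:ent}) and $D_h(G_h)=0$. For each configuration, let
$\pi$ be the distribution of $(\xi,\brho_b)$ as the center $L\xi$ of the block
runs over the box. By (\ref{eq:pack}), $\langle\int\rho^5d\pi\rangle$ is
bounded. So these random measures converge in law along subsequences, together
with their first moments, as $L\to\infty$ and then $\ell\to\infty$. Almost
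every limit has uniform $\xi$ and mean density $\brho_o$. By (\ref{eq:key}),
for every $\rho_1$, it also has constant $\bm y$. Both species are present, so
both components of $\bm y$ are positive. Thus
\begin{equation}
\nabla f(\brho)+h\phi(\xi)\bm 1=\bm\mu\qquad\pi\text{-almost everywhere},
\label{eq:EL}
\end{equation}
for some constant vector $\bm\mu$.

These properties fix the response, even when phases coexist. For a
differentiable convex function,
\[
I(\brho,\brho')=(\nabla f(\brho)-\nabla f(\brho'))\cdot(\brho-\brho')\ge0,
\]
with equality only if the two gradients agree. Take two measures $\pi,\pi'$
with the above properties and couple them at equal $\xi$. The mean of $I$ is
$(\bm\mu-\bm\mu')\cdot(\brho_o-\brho_o)=0$, so $\bm\mu=\bm\mu'$.

Let $f^*$ be the Legendre transform of $f$. By (\ref{eq:EL}), the total density
$\rho$ is a subgradient of the convex function $t\mapsto f^*(\bm\mu+t\bm 1)$ at
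$t=-h\phi(\xi)$. This function has at most countably many corners, and the
level sets of $\phi$ have zero volume. Hence $\rho$ is determined for almost
every $\xi$. Since $L^{-3}\rho_\phi=\int\phi\rho\,d\pi+O(\ell/L)$, the
responses in $\bar P$ and $G_h$ converge to the same limit. Finally, for two
independent samples of $\pi$ the mean of $I$ is $-2h\,{\rm Cov}_\pi(\phi,\rho)$.
It is positive because $\nabla f$ is not constant in (\ref{eq:EL}). So
$\chi_{\rm eq}(h)>0$, and the first result is proved.

We now take up the linear response. Let $P$ be $G_h$, or $\bar P$ with
$P_0=G_0$ and $t_M=sL^2$. Put
$m=L^{-3}(\langle\rho_\phi\rangle_{G_0}-\langle\rho_\phi\rangle_P)$, and write
$m_{\rm eq}$ for its value when $P=G_h$. We have
\begin{equation}
S(G_0|G_h)+S(G_h|G_0)=\beta hL^3m_{\rm eq}.
\label{eq:sym}
\end{equation}
This identity and (\ref{eq:work}) give $S(P|G_0)\le\beta hL^3m$ in both cases.

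The assumption on $M$, convexity and (\ref{eq:pack}) imply that $f$ exceeds its
tangent plane at $\brho_o$ by at least $2c'T|\brho-\brho_o|^2$, for some
$c'>0$. Tile the box with blocks, adjusting $\ell$ by $O(\ell^2/L)$ if
necessary. Then
\[
\ln\Big\langle\exp\Big(c'\ell^3\sum_b|\brho_b-\brho_o|^2\Big)\Big\rangle_{G_0}
\le o(1)L^3 .
\]
To see this, drop the repulsion between blocks, and remove the constraint on
particle numbers using the chemical potentials $\nabla f(\brho_o)$. The sum
factorizes, and each factor is estimated by (\ref{eq:f}), with (\ref{eq:pack})
controlling large densities. Averaging the entropy inequality over shifts of
the tiling gives $\langle|\brho_b-\brho_o|^2\rangle\le C'hm+o(1)$. Also
$m\le C\langle|\brho_b-\brho_o|^2\rangle^{1/2}+o(1)$, and therefore
\begin{equation}
\langle|\brho_b-\brho_o|^2\rangle\le C'h^2+o(1).
\label{eq:small}
\end{equation}

From here on we take $L\to\infty$ and $\ell\to\infty$ along subsequences, and
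then let $h$ be small. For independent blocks,
\[
m=\bm 1\cdot\bm m,\qquad
\bm m=-\tfrac12\langle(\phi_b-\phi_{b'})(\brho_b-\brho_{b'})\rangle .
\]
By (\ref{eq:small}), both densities are within $\sqrt h$ of $\brho_o$, except
on an event which has probability $O(h)$ and contributes $O(h^{3/2})$ to
$\bm m$. Off this event $|\bm y_b-\bm y_{b'}|\le1$, and (\ref{eq:z}) bounds the
components of $\bm y$ below by a constant $c$. There we also have
\[
2T\ln y_{b,\alpha}=\partial_\alpha f(\brho_o)
+\big(M(\brho_b-\brho_o)\big)_\alpha+h\phi_b+o(|\brho_b-\brho_o|).
\]
Subtract the same relation for $b'$, multiply by $(\phi_b-\phi_{b'})/2$, and
average. Equation (\ref{eq:key}) with $\rho_1=2\rho_o$, together with
(\ref{eq:small}) and the Schwarz inequality, gives
\begin{equation}
|M\bm m-h\Var\phi\;\bm 1|\le(e^{C\beta}\delta\Var\phi)^{1/2}+o(h).
\label{eq:lin}
\end{equation}

For $G_h$ we have $\delta=0$. Then $m_{\rm eq}=h\kappa_1\Var\phi+o(h)$ with
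$\kappa_1=\bm 1\cdot M^{-1}\bm 1$, which is (\ref{eq:chil}). For $\bar P$,
equations (\ref{eq:ent}) and (\ref{eq:sym}) allow
$\delta=\beta^2hm_{\rm eq}/4s$. Take the scalar product of the vector in
(\ref{eq:lin}) with $M^{-1}\bm 1$, and use
$|M^{-1}\bm 1|^2\le\kappa\kappa_1$. We obtain
\[
|m-h\kappa_1\Var\phi|\le h\kappa_1\Var\phi\;(\kappa e^{C\beta}/s)^{1/2}+o(h),
\]
which is (\ref{eq:arr}).

These results agree with the observation that the runs of
Refs.~\cite{CY1,CY2} fell out of equilibrium, but they exclude the proposed
extrapolation for the response (\ref{eq:chi}). By (\ref{eq:main}), a step which
survives for $t_M\gg L^2$ must already be present in equilibrium, and the limit
does not depend on how the sample was prepared. By (\ref{eq:arr}), a
Vogel--Fulcher divergence of $t_M/L^2$ at $T_o>0$ would require a static
susceptibility to diverge at least as fast. Equation (\ref{eq:lin}) controls
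each species separately, so it also excludes an arrest of macroscopic
interdiffusion.

The proof uses Brownian dynamics and does not cover thermostatted Newtonian
dynamics. It takes $L\to\infty$ before $h\to0$, as in a macroscopic
measurement. The simulations estimated $\chi_l$ from the variance of
$\rho_\phi$ along a run, which corresponds to the opposite order, and we do not
claim that the limits commute. Nor do we bound the structural relaxation time
at the peak of the structure factor, which may diverge while density and
composition still equilibrate. We have not tried to make $A$ realistic.

In summary, the generalized compressibility of the Brownian binary soft sphere
glass former equilibrates on the time scale $L^2$ at every positive temperature
and density, including its nonlinear part. Where the static susceptibility is
finite, the prefactor for the linear part is at most that susceptibility times
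an Arrhenius factor. In a macroscopic sample, a drop below the equilibrium
value is therefore an effect of finite measuring time, even if the mixture has
an ideal glass phase.

\end{document}
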